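\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\cat}[1]{\boldsymbol{#1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\Proof}{\par\medskip\emph{Proof.}\enspace\ignorespaces}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Functorial factorizations and simplicial nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barwick and Kan proved that the simplicial nerve of a partial model category is, up to Reedy equivalence, a complete Segal space, and that all complete Segal spaces arise in this way. We sharpen both statements.

For the first, \emph{the factorization of the weak equivalences need not be functorial}.

For the second, \emph{a complete Segal space is the nerve of a model category with functorial factorizations iff it is locally small, complete and cocomplete}. The model category can be taken to be left proper, simplicial and concrete. In particular every model category has the same homotopy theory as one with functorial factorizations.
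\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

\begin{enumerate}
\item The \emph{simplicial nerve} $N(\cat C,\cat W)$ of a relative category has in degree $k$ the nerve of the category of functors $[k]\to\cat C$ and natural weak equivalences. Rezk \cite[8.3]{R} showed that for a simplicial model category its Reedy fibrant replacements are complete Segal spaces. Bergner \cite{Be} extended this to model categories, and Barwick and Kan \cite{BK} to \emph{partial model categories}. These have the two out of six property, and their weak equivalences admit a \emph{functorial} factorization into one that can be pushed out followed by one that can be pulled back.

Low and Mazel-Gee \cite{LM} then replaced this hypothesis by a condition on the homotopy types of certain categories of zigzags; see \cite{M,ArC} for $\infty$-categorical versions. They obtain that condition either from functoriality or, for model categories, from factorizations of all maps.

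\item Barwick and Kan also proved that every complete Segal space is the nerve of a partial model category. Their category in general lacks limits and colimits. For a large complete Segal space, such as the nerve of a typical model category, it consists of diagrams indexed by a large category and need not be locally small.

An exact converse of Rezk's theorem should produce a model category in the sense of \cite{DHKS,BK}, that is, with small limits and colimits and with functorial factorizations. Such a model exists for presentable $\infty$-categories \cite[A.3.7.6]{L}, where functoriality comes from the small object argument. Cocomplete $\infty$-categories come from cofibration categories \cite{Sz}. The question whether every complete and cocomplete $\infty$-category comes from a model category is recorded in \cite{AC}.
\end{enumerate}

Our aim is to prove the following two results.

\subsection{A generalization of the theorem of Barwick and Kan}

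\emph{Let a relative category with the two out of three property have a $3$-arrow calculus, not necessarily functorial. Then the Reedy fibrant replacements of its nerve are Segal spaces, and they are complete iff it has the two out of six property} (\ref{thmA}).

The pullbacks in the hypothesis cannot be replaced by weak pullbacks (\ref{weak}).

\subsection{An exact converse of Rezk's theorem}

\emph{A complete Segal space is Reedy equivalent to the nerve of a model category with functorial factorizations iff it is locally small and bicomplete. Every locally small one is Reedy equivalent to the nerve of a locally small partial model category} (\ref{thmB}).

It follows that every model category is DK-equivalent to one with functorial factorizations. We do not prove that the two are Quillen equivalent, nor that the factorizations can be made simplicial functors.

\subsection{The method}

For the converse we embed the given homotopy theory reflectively in a category of small functors, as studied in \cite{DL,CD}. The corresponding Bousfield localization may lack factorizations. We create them by adjoining new generators one at a time, using the gluing construction of \cite{Sh}. The generators form a large set, so the resulting factorizations depend on choices. To make them functorial we arrange that enough objects are \emph{concrete}, in the manner of quasi-topological spaces \cite{Sp}. This bounds the number of regular subobjects, and that bound lets us extend a factorization from one small subcategory to the next without changing it.

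\subsection{Conventions}

We fix a strongly inaccessible cardinal $\Omega$. \textbf{Small} means of cardinality less than $\Omega$, and $\cat S$ is the category of small simplicial sets. Nerves of large categories are allowed to be large.

An ordinary or enriched category is \textbf{locally small} if it has small hom-objects and at most $\Omega$ isomorphism classes of objects; we pass to skeleta when convenient. A \textbf{model category} is locally small, has small limits and colimits, and satisfies Quillen's axioms. Functoriality is always mentioned explicitly. A complete Segal space or quasi-category is \textbf{locally small} if it has at most $\Omega$ equivalence classes of objects and its mapping spaces have small homotopy types. It is \textbf{bicomplete} if it has small limits and colimits.

A \textbf{cell complex} on a class of maps is a small transfinite composite of their pushouts. A \textbf{tower} is an inverse system indexed by a small ordinal. It is \textbf{continuous} if its terms at limit ordinals are the limits of the earlier terms.

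\subsection{Organization of the paper}

Section \ref{S2} contains the first result. In \S\ref{S3} we deduce the converse from a \emph{functoriality lemma}, proved in \S\ref{S4}, and a \emph{concrete modelization lemma}. The latter is prepared in \S\S\ref{S5}--\ref{S7} and proved in \S\ref{S8}.

\section{A generalization of the theorem of Barwick and Kan}\label{S2}

\subsection{Plain $3$-arrow calculi}\label{plain}

A \textbf{plain $3$-arrow calculus} on a relative category $(\cat C,\cat W)$ consists of subcategories $\cat U,\cat V\subset\cat W$ containing the isomorphisms, such that
\begin{enumerate}
\item all pushouts of maps of $\cat U$ exist and lie in $\cat U$,
\item all pullbacks of maps of $\cat V$ exist and lie in $\cat V$, and
\item every $w\in\cat W$ can be written $w=vu$ with $u\in\cat U$ and $v\in\cat V$.
\end{enumerate}
In a partial model category (iii) is functorial and the two out of six property holds.

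\subsection{Categories of zigzags}\label{zig}

For objects $X,Y$ and integers $k,l\ge0$, let $\cat Z$ be the category of zigzags
\[
X\longleftarrow A_0\to\cdots\to A_k\overset{w}{\longleftarrow}B_0\to\cdots\to B_l\longleftarrow Y
\]
whose backward maps are in $\cat W$. Its maps are the natural weak equivalences which are the identity on $X$ and $Y$. Let $\cat Z_0$ be the full subcategory on which $w$ is an identity. Suppose that all these inclusions $\cat Z_0\to\cat Z$ induce weak equivalences of nerves. Then
\begin{enumerate}
\item \emph{the Reedy fibrant replacements of $N(\cat C,\cat W)$ are Segal spaces, and are complete if only the maps of $\cat W$ become invertible in $\Ho\cat C$} \cite{LM};
\item \emph{the maps $X\to Y$ of $\Ho\cat C$ are the components of the category of zigzags $X\leftarrow\cdot\to\cdot\leftarrow Y$} (\cite[6.2]{DK2}, in the form recalled in \cite{LM}).
\end{enumerate}

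\subsection{The theorem}\label{thmA}

\emph{Let $(\cat C,\cat W)$ have the two out of three property and a plain $3$-arrow calculus. Then every Reedy fibrant replacement of $N(\cat C,\cat W)$ is a Segal space. It is complete iff $(\cat C,\cat W)$ has the two out of six property.}

\smallskip
Our substitute for functoriality is the following lemma. Its proof adapts an argument which is known when all maps can be factored \cite{BM}, \cite[3.29]{ArC}.

\subsection{Uniqueness of factorizations}\label{fact}

\emph{Under the hypotheses of \ref{thmA}, let $w\colon X\to Y$ be in $\cat W$. Let $\cat F$ be the category of its factorizations \ref{plain}(iii), with the maps under $X$ and over $Y$. Then the nerve of $\cat F$ is contractible.}

\Proof
By simplicial approximation it suffices to connect every functor $F\colon P\to\cat F$ from a finite poset to a constant one by natural transformations. All limits below are taken over $Y$.

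We construct $F\to G$ by downward induction, so that every map $G(p)\to\lim_{q>p}G(q)$ is in $\cat V$. Suppose that this has been done on an upward closed subset $Q$. Then $\lim_QG$ exists and its map to $Y$ is in $\cat V$. This follows by induction on $Q$, since for $p\in Q$ minimal, $\lim_QG\to\lim_{Q-p}G$ is a pullback of $G(p)\to\lim_{q>p}G(q)$. Thus, for the next element $p$, the map $F(p)\to\lim_{q>p}G(q)$ is in $\cat W$ by two out of three. Factoring it defines $G(p)\in\cat F$.

Finally factor the weak equivalence $X\to\lim_PG$. This gives an object of $\cat F$ with a cone to $G$.

\subsection{A proof of \ref{thmA}}

Let $\widetilde{\cat Z}$ and $\widetilde{\cat Z}_0$ be the categories of zigzags as in \ref{zig} together with a factorization $w=vu$. We first show that the projections $p\colon\widetilde{\cat Z}\to\cat Z$ and $p_0\colon\widetilde{\cat Z}_0\to\cat Z_0$ are weak equivalences.

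The objectwise classes form a plain $3$-arrow calculus on $\cat C^{[n]}$. Indeed, to factor $X\to Y$, factor $X_n\to Y_n$ through $D_n$, and then successively $X_i\to D_{i+1}\times_{Y_{i+1}}Y_i$ through $D_i$. So by \ref{fact} the category of lifts of any $[n]\to\cat Z$ is contractible. Consider the bisimplicial set of functors $[n]\times[m]\to\widetilde{\cat Z}$ whose projection to $\cat Z$ is constant in the second variable. For fixed $n$ it is weakly equivalent to the set of $n$-simplices of the nerve of $\cat Z$. For fixed $m$ it is the nerve of a category which contains $\widetilde{\cat Z}$ as a reflective subcategory. Hence $p$ is a weak equivalence, and likewise $p_0$.

We now follow \cite[8.2]{DK2} and \cite{BK}. Given $(A,vu,B)\in\widetilde{\cat Z}$, pull the $A_i$ back along $v$ and push the $B_j$ out along $u$, obtaining $A'$ and $B'$. There are natural maps of zigzags
\[
(A,vu,B)\longrightarrow(A,v,B')\longleftarrow(A',1,B').
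\]
The last term defines the middle functor in
\[
\widetilde{\cat Z}_0\overset{\tilde\imath}\longrightarrow\widetilde{\cat Z}\overset{r}\longrightarrow\cat Z_0\overset{i}\longrightarrow\cat Z ,
\]
and $ir$ is homotopic to $p$. If $vu=1$, then $v$ induces retractions $B'_j\to B_j$. Together with the projections $A'_i\to A_i$ they form a natural transformation $r\tilde\imath\to p_0$. So $ir$ and $r\tilde\imath$ are weak equivalences, and hence so is $i$. By \ref{zig}(i) this proves the Segal part.

Assume now the two out of six property. By \ref{zig}(ii) and two out of three, a $3$-arrow zigzag which represents an identity has its middle map in $\cat W$. Let $f\colon X\to Y$ have an inverse in $\Ho\cat C$, represented by $Y\xleftarrow{vu}\cdot\xrightarrow{g}\cdot\leftarrow X$. Pulling $f$ back along $v$ and pushing $g$ out along $u$ gives a $3$-arrow zigzag which represents $1_X$. Thus $f$ has a pullback $f'$ along a map of $\cat V$ such that $g'f'\in\cat W$ for some $g'$.

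The same argument applies to $g'$. It gives a pullback $g''$ of $g'$ along a map of $\cat V$, and a map $h$ with $hg''\in\cat W$. Let $f''$ be the corresponding pullback of $f'$. Then $g''f''\in\cat W$. So $f''\in\cat W$ by two out of six, and therefore $f\in\cat W$. Completeness follows from \ref{zig}(i).

Conversely, in a complete Segal space the invertible $1$-simplices are those in the components of the identities. By two out of three these components contain exactly the maps of $\cat W$. Invertible maps have the two out of six property, so $\cat W$ has it too.

\subsection{Weak pullbacks do not suffice}\label{weak}

Thomas \cite{T} obtained a $3$-arrow description of $\Ho\cat C$ using only weak pushouts and weak pullbacks. However, \emph{\ref{thmA} fails if in \ref{plain}(ii) one asks only for a weak pullback which lies in $\cat V$}.

Let $\cat B$ be the category of chain complexes over $\mathbb F_2$ with homology $H=\mathbb F_2\oplus\mathbb F_2[1]$ and their quasi-isomorphisms. Its nerve is not contractible: by \ref{thmA} its loop space is the space of self-equivalences of $H$, which has fundamental group $[H[1],H]=\mathbb F_2$. Any two parallel maps of $\cat B$ are chain homotopic. So the mapping path complex of any map $a\to b$ is a weak product of $a$ and $b$ in $\cat B$, with surjective projections.

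Form $\cat C$ from $\cat B\times[1]$ by adding objects $t$ and $z$, each of which receives exactly one map from every object of $\cat B\times[1]$. Extend the projection to a functor $\cat C\to[2]$ by $t\mapsto1$, $z\mapsto2$, and let $\cat W$ be the preimage of the identities. Besides the identities, let $\cat U$ consist of the injections in the two copies of $\cat B$, and $\cat V$ of the surjections and the maps $(b,1)\to t$. All hypotheses hold, except that the maps $(b,1)\to t$ have only weak pullbacks.

The component of $t$ in $\cat W$ is contractible. Over $0\to1\to2$ the Segal map is, up to homotopy, the diagonal $\cat B\to\cat B\times\cat B$, which is not a weak equivalence.

\section{An exact converse of Rezk's theorem}\label{S3}

\subsection{The theorem}\label{thmB}

{\itshape Let $X$ be a complete Segal space.
\begin{enumerate}
\item $X$ is Reedy equivalent to the nerve of a model category with functorial factorizations iff it is locally small and bicomplete. The model category can then be chosen left proper and simplicial, with a faithful functor to $\cat S$.
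\item If $X$ is locally small, it is Reedy equivalent to the nerve of a locally small partial model category, namely a homotopically full subcategory of such a model category.
\end{enumerate}}

The proof rests on two lemmas. To state them we need the following.

\subsection{Weighted limits and cells}\label{cells}

Let $\cat M$ be a simplicial category with small limits, colimits, tensors and cotensors, and let $\cat E$ be a small category. For $H\in\cat S^{\cat E}$ and $Z\in\cat M^{\cat E}$ we write $\{H,Z\}$ for the weighted limit. For $k\colon H\to H'$ and $p\colon Z\to Y$ we have the map
\[
\{k,p\}\colon\{H',Z\}\longrightarrow\{H,Z\}\times_{\{H,Y\}}\{H',Y\}.
\]
For a map $i$ of $\cat M$, lifting problems of $i$ against $\{k,p\}$ correspond to those of the pushout product $k\pp i$ against $p$. For maps $j\colon A\to B$ and $p\colon Z\to Y$ of $\cat M$ we similarly write
\[
\langle j,p\rangle\colon\Map(B,Z)\longrightarrow\Map(A,Z)\times_{\Map(A,Y)}\Map(B,Y).
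\]

A simplicial model category has \textbf{enough cells} if the following holds for every small $\cat E$ and every small set $\Sigma$ of maps of $\cat S^{\cat E}$. Each map of $\cat M^{\cat E}$ factors as a cell complex on the maps $k\pp i$, with $k\in\Sigma$ and $i$ a cofibration, followed by a map $p$ such that $\{k,p\}$ is a trivial fibration for all $k\in\Sigma$.

\subsection{The functoriality lemma}\label{funct}

\emph{Let $\cat M$ be a simplicial model category with enough cells, and let $(\mathcal L,\mathcal R)$ be either of its two weak factorization systems. Let $\cat J$ be a locally small category with finite limits and colimits in which every object has a small set of regular subobjects. Then every map of $\cat M^{\cat J}$ factors as a map which is objectwise in $\mathcal L$ followed by one which is objectwise in $\mathcal R$.}

\subsection{The concrete modelization lemma}\label{model}

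{\itshape For every locally small bicomplete quasi-category $\mathcal C$ there is a left proper simplicial model category $\cat M$ with enough cells, whose fibrant cofibrant objects form a simplicial category modelling $\mathcal C$. It has a full reflective subcategory $\cat M^\flat$, closed under cotensors, such that
\begin{enumerate}
\item $\cat M^\flat$ contains the initial object, and the target of every cofibration whose source it contains, and
\item there is a faithful limit preserving functor $\cat M^\flat\to\cat S$.
\end{enumerate}}

\subsection{A proof of \ref{thmB}}

The nerve of a model category models its simplicial localization \cite{Be}. The latter is locally small \cite{DK3} and bicomplete \cite[\S2]{BHH}. For a simplicial model category it is equivalent to the simplicial category of fibrant cofibrant objects \cite[4.8]{DK3}. In particular the conditions in (i) are necessary.

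Suppose that they hold, and apply \ref{model} to the quasi-category of $X$. The category $\cat M^\flat$ has small limits, colimits, tensors and cotensors. By \ref{model}(i) it is closed under factorizations and under pushouts along cofibrations, and it contains all cofibrant objects. So it is a left proper simplicial model category with the same fibrant cofibrant objects as $\cat M$. Equivalent complete Segal spaces are Reedy equivalent \cite[7.2]{R}, so by \ref{thmA} its nerve is Reedy equivalent to $X$.

By \ref{model}(ii), a regular subobject in $\cat M^\flat$ is determined by its underlying simplicial subset. Hence \ref{funct} applies to the arrow category $\cat J=(\cat M^\flat)^{[1]}$. Factoring the map from the source functor to the target functor gives both functorial factorizations. Their middle objects lie in $\cat M^\flat$ by \ref{model}(i).

For (ii), embed $X$ fully faithfully in a locally small bicomplete complete Segal space (\ref{embed}) and apply (i). The homotopically full subcategory on the objects coming from $X$ is a partial model category. Its nerve consists in each degree of the components coming from $X$.

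\section{A proof of the functoriality lemma}\label{S4}

We keep the notation of \ref{funct} and take $\cat J$ skeletal. For fixed $p$, the maps $k$ with $\{k,p\}\in\mathcal R$ are closed under retracts, pushouts, transfinite composition, and pushout products with monomorphisms of $\cat S$.

\subsection{Deformation retracts}\label{def}

Call a map $p$ of $\cat M$ a \textbf{Kan map} if $\langle i,p\rangle$ is a Kan fibration for every cofibration $i$. Equivalently, $\{h,p\}$ is a trivial fibration for every horn inclusion $h$. Every fibration is a Kan map. We need three standard observations.
\begin{enumerate}
\item \emph{Let $j\colon F\to F'$ be a map over $B$. Suppose that $F\to B$ and $F'\to B$ belong to a class which is closed under $\{\partial\Delta^1\to\Delta^1,-\}$ and against which $j$ has the left lifting property. Then $F$ is a strong deformation retract of $F'$ over $B$.} One lift gives the retraction and a second gives the homotopy.
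\item \emph{The inclusion $j$ of a strong deformation retract is a retract of $(\Delta^0\to\Delta^1)\pp j$.} So if $j$ is a cofibration, it has the left lifting property against the Kan maps.
\item \emph{A Kan map $F'\to B$ which is simplicially homotopy equivalent over $B$ to a map of $\mathcal R$ lies in $\mathcal R$.} Indeed, for $j\in\mathcal L$ over $B$, the map $\Map_{/B}(j,F')$ is a Kan fibration and a weak equivalence, and so is onto.
\end{enumerate}

\subsection{A filtration of $\cat J$}\label{filt}

The hypothesis on regular subobjects allows us to write $\cat J$ as the union of a continuous chain of small full subcategories $\cat J_\beta$, $\beta<\Omega$, such that $\cat J_0$ is empty and all the others are closed under finite products, finite colimits and regular subobjects. For $x\in\cat J$ let $H^x_\beta\subset\cat J(x,-)$ consist of the maps which factor through an object of $\cat J_\beta$. Then
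\begin{enumerate}
\item \emph{left Kan extension from $\cat J_\beta$ preserves monomorphisms and objectwise weak equivalences of $\cat S$-valued functors}, and
\item \emph{$H^x_\beta$ is the left Kan extension of its restriction to $\cat J_\beta$.}
\end{enumerate}
For (i), the categories $\cat J_\beta\downarrow y$ are filtered when $\beta>0$. For (ii), two factorizations $x\to d\to y$ and $x\to d'\to y$ of one map are both refined by $x\to d\times_yd'\to y$, and $d\times_yd'$ is a regular subobject of $d\times d'$.

\subsection{The inductive step}\label{step}

Put $\cat D=\cat J_\beta$ and $\cat E=\cat J_{\beta+1}$. Call a map of $\cat S^{\cat E}$ \textbf{new} if it is a monomorphism and is an isomorphism on $\cat D$. An \textbf{admissible cell} is a map $k\pp i$ with $k$ new, where either $i\in\mathcal L$, or $i$ is a cofibration and $k$ is an objectwise weak equivalence.

\emph{Every map $Z\to Y$ of $\cat M^{\cat E}$ factors as a cell complex on admissible cells followed by a map $p$ such that $\{w,p\}\in\mathcal R$ for every new map $w$ of set-valued functors.}

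\Proof
For $x\in\cat E$ not in $\cat D$, let $w^x$ be the restriction to $\cat E$ of $H^x_\beta\to\cat J(x,-)$. It is new. Write $Z(x)\to B_x$ for the map $\{w^x,Z\to Y\}$. By \ref{filt}(ii), attaching admissible cells to $Z$ does not change $B_x$.

\emph{Step 1.} Put $Z_0=Z$. Given $Z_n$, factor each $Z_n(x)\to B_x$ as $j_x\colon Z_n(x)\to F_n^x$ in $\mathcal L$ followed by a map of $\mathcal R$. This defines lifting problems of the cells $w^x\pp j_x$ against $Z_n\to Y$. Attach all these cells to obtain $Z_{n+1}$.

Thus $Z_{n+1}(x)$ arises from $Z_n(x)$ by attaching one copy of $j_y$ for each map $y\to x$ of $\cat E$ which does not factor through $\cat D$. The identity of $x$ is such a map, because $\cat D$ is closed under retracts. So $Z_n(x)\to Z_{n+1}(x)$ factors through a map $F^x_n\to Z_{n+1}(x)$ of $\mathcal L$ over $B_x$. By \ref{def}(i) and (ii), the maps $F^x_n\to F^x_{n+1}$ have the left lifting property against the Kan maps. Hence so does $F^x_0\to Z_\omega(x)$, where $Z_\omega=\colim Z_n$.

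\emph{Step 2.} Let $\Sigma_0$ be the small set of new maps $w\colon H\to H'$ of set-valued functors for which $H'$ is generated by one element. Every new map of set-valued functors is a cell complex on $\Sigma_0$.

By the small object argument, factor each $w\in\Sigma_0$ as a cell complex $\tilde w\colon H\to\tilde H$ on the maps $w^x\pp(\partial\Delta^n\to\Delta^n)$, followed by a map $\tilde H\to H'$ with the right lifting property against them. The latter is an isomorphism on $\cat D$, so by \ref{filt}(ii) it is an objectwise trivial fibration. Let $k_w$ be the inclusion of $\tilde H$ into its mapping cylinder relative to $H$. Then $k_w$ is new and an objectwise weak equivalence, and $w$ is a retract of $k_w\tilde w$.

\emph{Step 3.} Let $\Sigma$ consist of the $k_w$ and the $w^x\pp h$ with $h$ a horn inclusion. Factor $Z_\omega\to Y$ as in \ref{cells}, obtaining $p\colon Z'\to Y$. The cells used are admissible, and objectwise they have the left lifting property against the Kan maps. Hence $F^x_0\to Z'(x)$ has that property. Moreover $\{w^x,p\}\colon Z'(x)\to B_x$ is a Kan map. By \ref{def}(i) and (iii) it lies in $\mathcal R$.

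It follows that $\{\tilde w,p\}\in\mathcal R$. As $\{k_w,p\}$ is a trivial fibration, $\{w,p\}\in\mathcal R$ for all $w\in\Sigma_0$, and this suffices.

\subsection{Conclusion of the proof}

Given $X\to Y$ in $\cat M^{\cat J}$, we construct a continuous chain $X=Z_0\to Z_1\to\cdots$ over $Y$, indexed by $\beta<\Omega$. Given $Z_\beta$, apply \ref{step} to its restriction to $\cat J_{\beta+1}$. Then attach to $Z_\beta$ the left Kan extensions of the cells used, and call the result $Z_{\beta+1}$. The map $Z_\beta\to Z_{\beta+1}$ is objectwise in $\mathcal L$ by \ref{filt}(i), and it is an isomorphism on $\cat J_\beta$.

So the chain stabilizes at each object. We obtain a factorization $X\to Z\xrightarrow{p}Y$ whose first map is objectwise in $\mathcal L$. By \ref{filt}(ii), $\{H^x_\beta\to H^x_{\beta+1},p\}$ can be computed on $\cat J_{\beta+1}$, where $H^x_\beta\to H^x_{\beta+1}$ is new. So it lies in $\mathcal R$. The continuous chain of the $H^x_\beta$ starts at $\emptyset$ and reaches $\cat J(x,-)$ at a small stage. Hence $p(x)=\{\emptyset\to\cat J(x,-),p\}$ lies in $\mathcal R$.

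\section{Scaffolds}\label{S5}

The intermediate stages of our construction have two weak factorization systems, like the premodel categories of \cite{Ba}, but need not be model categories.

\subsection{Scaffolds}\label{scaf}

Let $\cat M$ be a locally small simplicial category with small limits, colimits, tensors and cotensors. Suppose given a class $W$ of maps, a class of objects called \textbf{generators}, and a distinguished generator $e$.

A map $p$ is a \textbf{(trivial) fibration} if $\Map(G,p)$ is a (trivial) Kan fibration for every generator $G$. The \textbf{cofibrations} and the \textbf{anodyne maps} are the maps with the left lifting property against the trivial fibrations and the fibrations respectively. By adjunction, $\langle j,p\rangle$ is a Kan fibration for a cofibration $j$ and a fibration $p$, and is trivial if $j$ is anodyne or $p$ is trivial.

Put $U=\Map(e,-)$. An object $Y$ is \textbf{concrete} if $\Map(B,Y)\to UY^{UB}$ is injective for all $B$. We call $\cat M$ a \textbf{scaffold} if the following hold.
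\begin{enumerate}
\item[a)] Each $\Map(B,-)$ preserves $\lambda$-filtered colimits for some small regular $\lambda$, and one $\lambda$ serves for all generators. For each $X$, all maps from generators to $X$ factor through a small set of such maps.
\item[b)] Cofibrations are monomorphisms.
\item[c)] $W$ has the two out of three property, contains the anodyne maps and the trivial fibrations, and is closed under pushouts along cofibrations.
\item[d)] Every fibration in $W$ between fibrant objects is trivial.
\item[e)] $U$ preserves colimits and tensors, $Ue=\Delta^0$, and $UG\neq\emptyset$ for all generators $G$.
\item[f)] The initial object is concrete. If $X\to Y$ is a cofibration and $X$ is concrete, then $Y$ is concrete, and for all $B$ the preimage of $UX^{UB}$ in $\Map(B,Y)$ is $\Map(B,X)$.
\end{enumerate}

\subsection{The small object argument}\label{soa}

\emph{Let $\cat E$ be a small category and $\Sigma$ a small set of maps of $\cat S^{\cat E}$. If a) holds, then every map of $\cat M^{\cat E}$ factors as a cell complex on the maps $k\otimes G$, with $k\in\Sigma$ and $G$ a generator, followed by a map with the right lifting property against all of them.}

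\Proof
This is the argument of \cite{Ch}. A lifting problem of $k\otimes G$ against $p$ is a map from $G$ to the target of $\{k,p\}$. By a), attaching a small set of cells solves all these problems. Repeat this $\lambda$ times, where $\lambda$ is regular, serves for all generators, and exceeds the sizes of $\cat E$ and of the sources of the maps in $\Sigma$.

\smallskip
In particular both the usual factorizations exist in $\cat M$. The cofibrations (anodyne maps) are the retracts of the cell complexes on the maps $k\otimes G$ with $k$ a boundary (horn) inclusion.

\subsection{Invariance of mapping spaces}\label{inv}

{\itshape In a scaffold, consider objects and mapping spaces under a fixed object $X$.
\begin{enumerate}
\item If $X\to B$ is a cofibration and $f\in W$ is a map between fibrant objects, then $\Map_X(B,f)$ is a weak equivalence.
\item If $X\to B$ and $X\to B'$ are cofibrations, $f\colon B\to B'$ is in $W$ and $F$ is fibrant, then $\Map_X(f,F)$ is a weak equivalence.
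\end{enumerate}}

\Proof
In (i), factor $f$ as an anodyne map followed by a fibration. The first is a simplicial homotopy equivalence under $X$, as in \ref{def}(i). The second is trivial by c) and d). In (ii), anodyne maps allow us to assume that $B$ and $B'$ are fibrant. Then (i) shows that $f$ is a simplicial homotopy equivalence under $X$.

\subsection{Adapted scaffolds}\label{adapt}

Let $\cat A$ be a simplicial category with Kan mapping spaces which models a bicomplete quasi-category. A simplicial functor $F\colon\cat A\to\cat S$ is \textbf{weakly corepresentable} if there is an objectwise weak equivalence $\cat A(a,-)\to F$. Simplicial functors model functors of $\infty$-categories, and the Yoneda embedding is fully faithful and preserves limits \cite[4.2.4.1, 4.2.4.4, 5.1.3.1--2]{L}. Therefore
\begin{enumerate}
\item \emph{the weakly corepresentable functors are closed under small homotopy limits and retracts, and so are the weakly representable ones.}
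\end{enumerate}

A scaffold is \textbf{adapted} to $\cat A$ if it contains $\cat A$ as a full simplicial subcategory of fibrant generators, $Ua$ is contractible for all $a\in\cat A$, and $\Map(G,-)|\cat A$ is weakly corepresentable for every generator $G$.

In an adapted scaffold choose trivial fibrations $\tilde X\to X$ with $\tilde X$ cofibrant. Lifts of maps are unique up to simplicial homotopy, so $h_aX=\Map(\tilde X,a)$ is a contravariant functor to $\Ho\cat S$. An \textbf{$\cat A$-equivalence} is a map inverted by $h_a$ for all $a\in\cat A$. By \ref{inv}(ii) every map of $W$ is one. An object is \textbf{local} if it is joined to an object of $\cat A$ by a zigzag of maps of $W$ between fibrant objects.

\subsection{Local objects}\label{local}

{\itshape In an adapted scaffold:
\begin{enumerate}
\item If $j\colon X\to Y$ is a cofibration and an $\cat A$-equivalence, then $\Map(j,F)$ is a trivial Kan fibration for every local $F$. Hence so is $\langle j,p\rangle$ for every fibration $p$ between local objects.
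\item Every cofibrant object admits an $\cat A$-equivalence to an object of $\cat A$.
\item Every object $X$ admits a cofibration $X\to TX$ which is an $\cat A$-equivalence, with $TX$ local.
\end{enumerate}}

\Proof
(i) This is the usual left properness argument \cite[13.2.1]{H}. Cover $j$ by a cofibration $\tilde\jmath\colon\tilde X\to\tilde Y$, and put $P=X\amalg_{\tilde X}\tilde Y$. By \ref{inv}(i), $\Map(\tilde\jmath,F)$ is a trivial fibration, and hence so is $\Map(P,F)\to\Map(X,F)$. By c), $P\to Y$ is in $W$. So by \ref{inv}(ii) the Kan fibration $\Map(j,F)$ has contractible fibers.

(ii) If $X$ is cofibrant, then by \ref{soa} the functor $\Map(X,-)|\cat A$ is obtained from the functors $\Map(G,-)|\cat A$ by homotopy limits and a retract. Apply \ref{adapt}(i).

(iii) Factor an $\cat A$-equivalence $\tilde X\to a$ as a cofibration $\tilde X\to Z$ followed by a trivial fibration. Choose an anodyne map $X\amalg_{\tilde X}Z\to TX$ with $TX$ fibrant. By c), $Z\to TX$ is in $W$, and both claims follow.

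\section{A first scaffold}\label{S6}

Let $\mathcal C$ be a locally small bicomplete quasi-category. In \ref{strict}--\ref{K} we use small compactly generated weak Hausdorff spaces, because they are all fibrant. A continuous functor to spaces is \textbf{cellular} if it is built from $\emptyset$ by attaching a small set of products of disks with (co)representable functors. By the gluing lemma, tensoring with a cellular functor preserves all objectwise weak equivalences.

\subsection{A strict model}\label{strict}

{\itshape There is a locally small topological category $\cat A$ modelling $\mathcal C$, whose objects are the ordinals below some $\theta\le\Omega$, with the following properties. For each object $c$, let $\cat A_c$ be the full subcategory on the objects below $c$. Then
\begin{enumerate}
\item the restrictions of $\cat A(-,c)$ and $\cat A(c,-)$ to $\cat A_c$ are cellular, and
\item the composition $\cat A(-,c)\otimes_{\cat A_c}\cat A(c,-)\to\cat A(c,c)$ is injective.
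\end{enumerate}}

\Proof
Take $\mathcal C$ minimal, with vertex set $\theta$. The full subcategories $\mathcal C_c$ on the vertices below $c$ are then small \cite[2.3.3.8, 5.4.1.2]{L}. Let $\mathfrak C$ be the left adjoint of the coherent nerve. Each $\mathfrak C\mathcal C_c$ is degreewise a free category, with generators closed under degeneracies, and the inclusions preserve generators \cite{Ri}. They also induce weak equivalences on mapping spaces \cite[2.2.4.1]{L}.

We construct the $\cat A_c$ together with compatible functors $|\mathfrak C\mathcal C_c|\to\cat A_c$ which are the identity on objects and weak equivalences on mapping spaces. At limit ordinals we take unions.

Given $\cat A_c$, put $\cat B=\mathfrak C\mathcal C_{c+1}$, and let $\cat B'$ be its full subcategory on the objects below $c$. Degreewise, $\cat B'$ is free on the nonempty paths all of whose intermediate vertices equal $c$. So $\mathfrak C\mathcal C_c\to\cat B'$ is a trivial cofibration of simplicial categories with fixed objects \cite[\S7]{DK1}, and our functor extends to $|\cat B'|\to\cat A_c$.

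Let $P$ and $Q$ be the restrictions of $|\cat B|(-,c)$ and $|\cat B|(c,-)$ to $|\cat B'|$. Cut each path at its last, or first, vertex below $c$. This shows that before realization $P$ and $Q$ are degreewise free, with generators closed under degeneracies, so that $P$ and $Q$ are cellular. It also shows that $P\otimes Q\to|\cat B|(c,c)$ is the inclusion of a subcomplex. With all tensor products over $|\cat B'|$, define $\cat A_{c+1}\supset\cat A_c$ by
\begin{gather*}
\cat A(-,c)=P\otimes\cat A_c,\qquad \cat A(c,-)=\cat A_c\otimes Q,\\
\cat A(c,c)=|\cat B|(c,c)\amalg_{P\otimes Q}(P\otimes\cat A_c\otimes Q).
\end{gather*}
Composition is concatenation, using $Q\times P\to|\cat B'|\to\cat A_c$. Properties (i) and (ii) are clear. Since $P$ and $Q$ are cellular and the pushout is a homotopy pushout, $|\cat B|\to\cat A_{c+1}$ is a weak equivalence on mapping spaces.

\subsection{Tame functors}\label{tame}

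For a continuous functor $X$ from $\cat A$ to spaces, put $\ell_cX=\cat A(-,c)\otimes_{\cat A_c}X$. The interior points $s$ of the cells in \ref{strict}(i) give maps $g_s\colon a_s\to c$ with $a_s<c$. As a map of sets, $\ell_cX\to X(c)$ is
\[
(g_s)\colon\coprod\nolimits_sX(a_s)\longrightarrow X(c).
\]
The functor $X$ is \textbf{small} if it is a left Kan extension from some $\cat A_\alpha$ with $\alpha<\Omega$. Equivalently, $\ell_cX\to X(c)$ is a homeomorphism for all $c\ge\alpha$. We call $X$ \textbf{tame} if it is small and $\ell_cX\to X(c)$ is injective for all $c$.
{\itshape
\begin{enumerate}
\item Every small $X$ receives an objectwise weak equivalence from a cellular functor.
\item Corepresentable functors are tame, and attaching cells preserves tameness.
\item There is a faithful contravariant functor $\Gamma$ from the tame functors to small sets.
\end{enumerate}}

\Proof
(i) Take the left Kan extension of a cellular approximation on $\cat A_\alpha$. It is a weak equivalence at each $c\ge\alpha$ by induction, as $\ell_c$ preserves weak equivalences.

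(ii) On underlying sets, attaching cells adds corepresentable summands. So it suffices to treat $\ell_c\cat A(b,-)\to\cat A(b,c)$. This map is bijective for $b<c$, and injective for $b=c$ by \ref{strict}(ii). For $b>c$ it is injective by \ref{strict}(i) and induction on $b$.

(iii) Call two cospans $X\to Z\leftarrow Y$ equivalent if they form commutative squares with the same spans. By Freyd's theorem \cite{F,V}, a locally small category has a faithful contravariant functor to sets provided that, for all $X$ and $Y$, there is only a small set of equivalence classes. Here the class of a cospan is determined by the equivalence relation which it induces on $X\amalg Y$. Let $X\amalg Y$ be extended from $\cat A_\alpha$. As $Z$ is tame, $g_sx$ and $g_{s'}x'$ are related iff $s=s'$ and $x,x'$ are related. So the relation is determined by its restriction to $\cat A_\alpha$.

\subsection{The category $\cat K$}\label{K}

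From now on we regard topological categories as simplicial ones by taking singular complexes. Let $\cat K$ be the category of tame weakly corepresentable functors on $\cat A$. A simplicial functor $\cat K\to\cat S$ is \textbf{small} if it is a small weighted colimit of corepresentable functors.

\emph{The small functors $\cat K\to\cat S$ are closed under small weighted limits.}

\Proof
By \cite[3.8]{DL} it suffices to show that small weighted limits of corepresentable functors are small. Such a limit has the form $\Map(X,-)$, with $X$ a small functor on $\cat A$. We show that it is empty or a quotient of a corepresentable functor $\cat K(K,-)$. This suffices: the kernel pair of the quotient map is $\Map(K\amalg_XK,-)$, and the same statement applies to it.

Suppose that $X$ has a map to an object of $\cat K$. Let $X'$ be the quotient of $X$ in which two points are identified if every such map identifies them. Then $\Map(X',-)=\Map(X,-)$ on $\cat K$, and every $\ell_cX'\to X'(c)$ is injective. For large $c$ the quotient map $X(c)=\ell_cX\to X'(c)$ factors through this injection, which is therefore a homeomorphism. So $X'$ is tame.

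Choose a weak equivalence $Q\to X'$ with $Q$ cellular. By \ref{adapt}(i), the functor $b\mapsto\Map(Q,\cat A(b,-))$ is weakly representable. So there is a map $Q\to\cat A(c,-)$ which induces weak equivalences on the mapping spaces into all objects of $\cat K$. Let $Z$ be its mapping cylinder, and put $K=X'\amalg_QZ$. Then $K$ is tame by \ref{tame}(ii), and $Z\to K$ is a weak equivalence, so $K\in\cat K$. Finally $\cat K(K,-)\to\Map(X',-)$ is a pullback of the objectwise trivial fibration $\Map(Z,-)\to\Map(Q,-)$, and so is onto.

\subsection{The scaffold $\cat M_0$}\label{M0}

\emph{There is a scaffold adapted to $\cat A$.}

\Proof
For $K\in\cat K$ consider the simplicial set $\Gamma(K\times|\Delta^\bullet|)$. An $n$-simplex of $\cat K(K',K)$ is a map $K'\times|\Delta^n|\to K\times|\Delta^n|$ over $|\Delta^n|$. So this construction is a contravariant simplicial functor, faithful in each degree. Let $\Theta K$ be the singular complex of the cone on its realization. Then $\Theta$ is again a simplicial functor which is faithful in each degree, and each $\Theta K$ is a contractible Kan complex.

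Form $\cat K^+$ by adding to $\cat K$ an object $*$ with
\[
\cat K^+(K,*)=\Theta K,\qquad\cat K^+(*,K)=\emptyset,\qquad\cat K^+(*,*)=\Delta^0 .
\]
Let $\cat M_0$ be the category of small simplicial functors $\cat K^+\to\cat S$. Such a functor is small iff its restriction to $\cat K$ is. So by \ref{K}, $\cat M_0$ has all small weighted limits and colimits, computed objectwise. Let the generators be the corepresentable functors, with $e=\cat K^+(*,-)$, and let $W$ consist of the objectwise weak equivalences. Then $UX=X(*)$, and a)--e) are immediate.

For f) it suffices to take $B=\cat K^+(K,-)$ and a cell complex $X\to Y$. In degree $n$, $Y$ is the disjoint union of $X$ and corepresentable functors. Each $n$-simplex of $\Theta K$ induces a map $Y(K)_n\to Y(*)_n$ which respects the summands. By faithfulness these maps separate the elements of each corepresentable summand. As $\Theta K\ne\emptyset$, both claims in f) follow.

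Finally, $a\mapsto\cat K^+(\cat A(a,-),-)$ embeds $\cat A$ as a full simplicial subcategory of generators. The value of this functor at $K$ is the singular complex of $K(a)$, and its value at $*$ is a contractible Kan complex. So it is fibrant. As functors of $a$ these values are weakly corepresentable, in the second case by an initial object of $\mathcal C$.

\subsection{An embedding}\label{embed}

\emph{Every locally small quasi-category embeds fully faithfully in a locally small bicomplete one.}

Indeed, \ref{strict} and \ref{tame} did not use bicompleteness. If we let $\cat K$ consist of all tame functors, then \ref{K} holds with $K=X'$. By \ref{soa} and the retract argument, the resulting $\cat M_0$ is a simplicial model category. It contains $\cat A$ as a full subcategory of fibrant cofibrant objects.

\section{Enlarging a scaffold}\label{S7}

\subsection{Adjoining a generator}\label{glue}

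Let $\cat M$ be a scaffold and $\kappa$ a small uncountable regular cardinal. Suppose given a tower of cofibrant objects $B_i$, $i<\kappa$, a cofibration $e\amalg e\to A$, and compatible maps $A\to B_i$, such that
\begin{itemize}
\item each $UA\to UB_i$ is onto, and the two composites $e\to A\to B_i$ agree.
\end{itemize}
Put
\[
LX=\colim_i\Map(B_i,X),\qquad RX=\Map(A,X).
\]
The functor $L$ preserves $\kappa$-small limits and cotensors, monomorphisms, fibrations and trivial fibrations. By \ref{inv}(i) it sends maps of $W$ between fibrant objects to weak equivalences.

Let $\cat M'$ be the category of pairs $(X,S)$ consisting of an object $X\in\cat M$ and a factorization $LX\to S\to RX$ in $\cat S$ of the natural map. The simplices of $\Map((X,S),(Y,T))$ are the compatible pairs of simplices of $\Map(X,Y)$ and $T^S$. Limits and cotensors are formed componentwise. The colimit of a diagram $(X_d,S_d)$ is
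\[
\bigl(X,\ LX\amalg_{\colim LX_d}\colim S_d\bigr),\qquad X=\colim X_d ,
\]
and tensors are formed similarly. The projection $\pi\colon\cat M'\to\cat M$ preserves all of these. It has a fully faithful simplicial left adjoint $\iota X=(X,LX)$, which preserves $\kappa$-small limits and cotensors.

Let $C=(A,LA\amalg\Delta^0)$, where the extra vertex lies over $1_A\in RA$. Then $\Map(C,(X,S))=S$. The generators of $\cat M'$ are $C$ and the $\iota G$, and the distinguished one is $\iota e$.

A map $(X,S)\to(Y,T)$ is in $W'$ if $X\to Y$ is in $W$ and the map of homotopy pushouts
\[
S\amalg^h_{LX}LF\longrightarrow T\amalg^h_{LY}LF
\]
is a weak equivalence for every $Y\to F$ with $F$ fibrant. It is enough to check this for one such map which lies in $W$. Indeed, fix an anodyne map $Y\to F_0$ with $F_0$ fibrant. Every $Y\to F$ extends over it, and $LF_0\to LF$ is a weak equivalence if $Y\to F$ is in $W$.

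\subsection{The enlarged scaffold}\label{enl}

\emph{$\cat M'$ is a scaffold. Both $\iota$ and $\pi$ preserve cofibrations, anodyne maps, fibrations, trivial fibrations, the classes $W$, and concrete objects.}

\Proof
For large $\lambda$, $L$ and $R$ preserve $\lambda$-filtered colimits, which are then formed componentwise. This gives a), and e) is clear.

Let $(X,S)\to(Y,T)$ be a cell complex on boundary (horn) inclusions. Since $\pi C=A$ is cofibrant, $X\to Y$ is a cofibration (anodyne). The description of colimits shows that
\begin{itemize}
\item[$(*)$] $T$ is obtained from $S\amalg_{LX}LY$ by attaching one simplex (filling one horn) for each cell on $C$.
\end{itemize}
As $LX\to LY$ is injective, this proves b) and shows that anodyne maps are in $W'$. For a trivial fibration both $LX\to LY$ and $S\to T$ are weak equivalences, so it is in $W'$. Two out of three is checked with a fibrant replacement of the last object. For d), take $F=Y$ and note that $LX\to LY$ is a weak equivalence.

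To finish c), let $(X_3,S_3)$ be the pushout of a cofibration $(X_0,S_0)\to(X_1,S_1)$ and a map $(X_0,S_0)\to(X_2,S_2)$. Then
\[
\begin{array}{ccc}
S_0\amalg_{LX_0}LX_1&\longrightarrow&S_2\amalg_{LX_2}LX_3\\
\downarrow&&\downarrow\\
S_1&\longrightarrow&S_3
\end{array}
\]
is a pushout. Its left side is injective by $(*)$, and its upper corners are homotopy pushouts by b). Choose an anodyne map $X_3\to F$ with $F$ fibrant, and take homotopy cobase changes of the left column along $LX_1\to LF$ and of the right column along $LX_3\to LF$. We find that the four spaces $S_n\amalg^h_{LX_n}LF$ form a homotopy pushout square. So $W'$ is closed under pushouts along cofibrations.

An object $(Y,T)$ is concrete iff $Y$ is concrete and $T\to RY$ is injective. If $Y$ is concrete, then $LY\to RY$ is injective, because $UA\to UB_i$ is onto. So $\iota$ and $\pi$ preserve concrete objects. The other preservation claims are now clear.

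It remains to prove f) for a cell complex as in $(*)$ with $(X,S)$ concrete. By f) in $\cat M$, $Y$ is concrete, and $LY\cap RX=LX$ inside $RY$, again because $UA\to UB_i$ is onto. So $S\amalg_{LX}LY$ injects into $RY$. Now consider the map $RY\to UY\times UY$ induced by $e\amalg e\to A$. It sends $LY$ into the diagonal and $RX$ into $UX\times UX$. Each cell on $C$ projects to a cell on $A$, which contains two cells on $e$. By b) and e), the interior simplices of the simplices attached in $(*)$ are therefore sent injectively to pairs of distinct simplices outside $UX$. Hence $T\to RY$ is injective and $T\cap RX=S$, and f) follows.

\subsection{Iteration}\label{iter}

We can iterate \ref{glue} through any small ordinal. At a limit ordinal we take the inverse limit of the earlier categories along the projections $\pi$, with all the earlier generators. A map is in $W$ if all its projections are. Thus an object consists of an object of the initial scaffold and one simplicial set for each adjoined generator.

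Limits, colimits, tensors and cotensors are constructed recursively, and the projections preserve them. The projections have fully faithful left adjoints $\iota$, obtained by choosing $S=LX$ at every later step. We regard these as inclusions. They preserve $\kappa$-small limits and cotensors if all the later cardinals are at least $\kappa$.

The statement \ref{enl} remains true at limit ordinals. Axiom a) holds because only a small set of generators was added. The projections preserve fibrations and trivial fibrations by definition. They preserve cofibrations and anodyne maps because they send generators to cofibrant objects. The remaining claims can be checked on the projections.

\subsection{Creating a factorization}\label{force}

{\itshape Let $\cat M$ be a scaffold adapted to $\cat A$, let $X\to Y$ be a map with $UY\ne\emptyset$, and let $\kappa$ be as in \ref{glue}. Then there are
\begin{enumerate}
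\item a continuous tower $Y_i$, $i<\kappa$, in $\cat M$ under $X$, with $Y_0=Y$, in which each $Y_{i+1}\to Y_i$ is a pullback of a fibration between local objects, and
\item an adapted scaffold $\cat M^\omega$, obtained by $\omega$ applications of \ref{glue} with this $\kappa$, in which $X\to\lim Y_i$ is an $\cat A$-equivalence.
\end{enumerate}}

\Proof
The tower is the homotopical form of one used in \cite{CHK}. Given $X\to Y_i$, use \ref{local} to extend $X\to TY_i$ over $TX$. Factor $TX\to TY_i$ as an anodyne map $TX\to E_i$ followed by a fibration, and put $Y_{i+1}=Y_i\times_{TY_i}E_i$.

The maps $X\to E_i$ and $Y_i\to TY_i$ are $\cat A$-equivalences. So $Y_{i+1}\to E_i$ induces a section $s_i$ of $h_aY_{i+1}\to h_aX$, and $h_aY_i\to h_aY_{i+1}$ equals the composite
\[
h_aY_i\longrightarrow h_aX\overset{s_i}\longrightarrow h_aY_{i+1}.
\]

Next choose inductively factorizations
\[
\tilde X\longrightarrow B_i\longrightarrow Y_i\times_{\lim_{j<i}Y_j}\lim\nolimits_{j<i}B_j
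\]
into a cofibration and a trivial fibration. Then each $B_i\to Y_i$ is a trivial fibration. So is $\lim B_i\to\lim Y_i$, in $\cat M$ and in every enlargement which preserves $\kappa$-small limits. We claim that
\begin{itemize}
\item[$(**)$] $\colim_i\Map(B_i,a)\to\Map(\tilde X,a)$ is a weak equivalence for all $a\in\cat A$.
\end{itemize}
Indeed, this map has a homotopy section. Two maps from a finite complex to $\Map(B_i,a)$ which become homotopic in $\Map(\tilde X,a)$ already do so in $\Map(B_{i+1},a)$. So it is bijective on components and on all homotopy groups.

By \ref{inv}(i), $U$ sends local objects to contractible Kan complexes. Hence the maps $UY_{i+1}\to UY_i$ are trivial fibrations, and so are the maps $U\lim B_j\to UB_i$. In particular there is a map $e\to\lim B_i$.

We now construct scaffolds $\cat M=\cat M^0\subset\cat M^1\subset\cdots$. Write $Z^n$ for the limit of the $B_i$ in $\cat M^n$, so that $\pi Z^{n+1}=Z^n$. Factor $\tilde X\amalg e\amalg e\to Z^0$, using the same map on both copies of $e$, as a cofibration followed by a trivial fibration $A^0\to Z^0$.

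Given $A^n\to Z^n$, apply \ref{glue} with $A=A^n$ to obtain $\cat M^{n+1}$ and its generator $C^n$. By $(**)$, $\tilde X\to A^n\to C^n$ is an $\cat A$-equivalence, and $\cat M^{n+1}$ is adapted. The vertices $1_{B_i}\in LB_i$ define a map $C^n\to Z^{n+1}$ which extends the cone $A^n\to B_i$. Factor $A^n\to C^n$ through $D^n$, and then $D^n\to Z^{n+1}$ through $A^{n+1}$, each time as a cofibration followed by a trivial fibration.

In $\cat M^\omega$ let $A^\omega$ be the colimit of the chain of cofibrations
\[
A^0\to D^0\to A^1\to D^1\to\cdots .
\]
Each $\tilde X\to D^n$ is an $\cat A$-equivalence. As $\Map(A^\omega,a)$ is the limit of the tower of fibrations $\Map(D^n,a)$, the map $\tilde X\to A^\omega$ is one too.

Finally project to $\cat M^m$. For $n\ge m$ the objects $A^n$ become trivial fibrations over $Z^m$, joined by cofibrations. As in \ref{def}(i) and (ii), these cofibrations are anodyne. So the projection of $A^\omega\to Z^\omega$ is in $W$ by c). This holds for all $m$, so $A^\omega\to Z^\omega$ is in $W$. Since $Z^\omega\to\lim Y_i$ is a trivial fibration, (ii) follows.

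\section{A proof of the concrete modelization lemma}\label{S8}

\subsection{The category $\cat M$}

Starting from $\cat M_0$ of \ref{M0}, we construct adapted scaffolds $\cat M_\beta$ for $\beta<\Omega$. At limit ordinals we use \ref{iter}. We obtain $\cat M_{\beta+1}$ by applying \ref{force}, with $\kappa=\aleph_{\beta+1}$, to one map of $\cat M_\beta$. Each stage has at most $\Omega$ maps. Using a bijection $\Omega\cong\Omega\times\Omega$, we can arrange that every map $X\to Y$ of every stage with $UY\neq\emptyset$ is eventually treated.

Let $\cat M$ be the union of the $\cat M_\beta$. It is locally small, and every small diagram lies in one stage. The inclusion $\cat M_\beta\subset\cat M$ preserves colimits, tensors, and $\aleph_{\beta+1}$-small limits and cotensors. So $\cat M$ has all small weighted limits and colimits. By \ref{enl}, the classes of maps in \ref{scaf}, the $\cat A$-equivalences and the concrete objects do not depend on the stage, and local objects remain local.

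\subsection{The model structure}

Call a fibration $p$ of $\cat M$ \textbf{strong} if $\langle j,p\rangle$ is a trivial Kan fibration for every cofibration $j$ of $\cat M$ which is an $\cat A$-equivalence. Strong fibrations are closed under retracts, composition, pullbacks and limits of continuous towers. They include the trivial fibrations and, by \ref{local}(i), the fibrations between local objects.

\emph{The cofibrations, the strong fibrations and the $\cat A$-equivalences make $\cat M$ a left proper simplicial model category with enough cells, which models $\mathcal C$.}

\Proof
The two out of three and retract axioms are clear. One factorization is given by \ref{soa}.

For the other, let $X\to Y$ be a map. If $UY=\emptyset$, then no generator maps to $Y$, and the map is a trivial fibration. Otherwise \ref{force} was applied to it at some stage $\beta$. All later cardinals exceed $\aleph_{\beta+1}$. So in $\cat M$ the tower is still continuous, and its limit $Z$ is the one formed in $\cat M_{\beta+1}$. Hence $Z\to Y$ is a strong fibration and $X\to Z$ is an $\cat A$-equivalence. Factoring the latter into a cofibration and a trivial fibration gives the second factorization.

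By the retract argument, a strong fibration which is an $\cat A$-equivalence is a trivial fibration. The lifting axioms and the simplicial axiom now follow from the definitions. Every $\cat A$-equivalence is a trivial cofibration followed by a map of $W$, so left properness follows from \ref{scaf}c).

The objects of $\cat A$ are cofibrant and, by \ref{local}(i), fibrant in this model structure. By \ref{local}(ii) every fibrant cofibrant object is weakly equivalent to one of them. So these objects model $\mathcal C$.

Finally, let $\cat E$, $\Sigma$ and a map of $\cat M^{\cat E}$ be given as in \ref{cells}. Choose a stage which contains the map and whose inclusion preserves the limits weighted by the sources and targets of $\Sigma$. There apply \ref{soa} to the maps $k\pp(\partial\Delta^n\to\Delta^n)$ with $k\in\Sigma$. The inclusion preserves cell complexes and trivial fibrations, so $\cat M$ has enough cells.

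\subsection{The subcategory $\cat M^\flat$}

Let $\cat M^\flat$ consist of the concrete objects. It is closed under limits, cotensors and subobjects. Property \ref{model}(i) is \ref{scaf}f), and $U$ is the functor required in \ref{model}(ii). It remains to show that $\cat M^\flat$ is reflective, and for this we verify the solution set condition.

Let $g\colon X\to Y$ be a map with $X\in\cat M_\beta$ and $Y$ concrete. We construct a subobject $X'\subset Y$, through which $g$ factors, one component at a time. Its component in $\cat M_0$ is the objectwise image of $g$, which is small as the coequalizer of a kernel pair. At an adjoined generator, where $X$ and $Y$ have components $S$ and $T$, we take
\[
g(S)\cup LX'\subset T .
\]
This makes sense because $LX'\to LY\to T$ is injective. Beyond stage $\beta$ we have $S=LX$, so this component is $LX'$. Hence $X'$ lies in $\cat M_\beta$, and it is concrete.

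The map $X\to X'$ is determined up to isomorphism by the quotient map $UX\to UX'$. Indeed, $X'(K)$ is the image of $X(K)$ in $(UX')^{\Theta K}$, and each later component is the union of the images of $S$ and $LX'$ in $RX'$. So the maps $X\to X'$ form a small solution set. The adjoint functor theorem now completes the proof of \ref{model}, and with it that of \ref{thmB}.

\begin{thebibliography}{DHKS}

\bibitem[AC]{AC} O. Antol\'in Camarena, \emph{A whirlwind tour of the world of $(\infty,1)$-categories}, arXiv:1303.4669.

\bibitem[ArC]{ArC} K. Arakawa and B. Cnossen, \emph{Hammock localization via Segal animae}, arXiv:2608.19870.

\bibitem[BHH]{BHH} I. Barnea, Y. Harpaz and G. Horel, \emph{Pro-categories in homotopy theory}, Algebr. Geom. Topol. 17 (2017).

\bibitem[Ba]{Ba} R. W. Barton, \emph{A model 2-category of enriched combinatorial premodel categories}, arXiv:2004.12937.

\bibitem[BK]{BK} C. Barwick and D. M. Kan, \emph{Partial model categories and their simplicial nerves}, arXiv:1102.2512.

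\bibitem[Be]{Be} J. E. Bergner, \emph{Complete Segal spaces arising from simplicial categories}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem[BM]{BM} A. J. Blumberg and M. A. Mandell, \emph{Algebraic $K$-theory and abstract homotopy theory}, Adv. Math. 226 (2011).

\bibitem[CHK]{CHK} C. Cassidy, M. H\'ebert and G. M. Kelly, \emph{Reflective subcategories, localizations and factorization systems}, J. Austral. Math. Soc. Ser. A 38 (1985).

\bibitem[Ch]{Ch} B. Chorny, \emph{A generalization of Quillen's small object argument}, J. Pure Appl. Algebra 204 (2006).

\bibitem[CD]{CD} B. Chorny and W. G. Dwyer, \emph{Homotopy theory of small diagrams over large categories}, Forum Math. 21 (2009).

\bibitem[DL]{DL} B. J. Day and S. Lack, \emph{Limits of small functors}, J. Pure Appl. Algebra 210 (2007).

\bibitem[DHKS]{DHKS} W. G. Dwyer, P. S. Hirschhorn, D. M. Kan and J. H. Smith, \emph{Homotopy limit functors on model categories and homotopical categories}, Amer. Math. Soc., 2004.

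\bibitem[DK1]{DK1} W. G. Dwyer and D. M. Kan, \emph{Simplicial localizations of categories}, J. Pure Appl. Algebra 17 (1980).

\bibitem[DK2]{DK2} W. G. Dwyer and D. M. Kan, \emph{Calculating simplicial localizations}, J. Pure Appl. Algebra 18 (1980).

\bibitem[DK3]{DK3} W. G. Dwyer and D. M. Kan, \emph{Function complexes in homotopical algebra}, Topology 19 (1980).

\bibitem[F]{F} P. J. Freyd, \emph{Concreteness}, J. Pure Appl. Algebra 3 (1973).

\bibitem[H]{H} P. S. Hirschhorn, \emph{Model categories and their localizations}, Amer. Math. Soc., 2003.

\bibitem[LM]{LM} Z. L. Low and A. Mazel-Gee, \emph{From fractions to complete Segal spaces}, Homology Homotopy Appl. 17 (2015).

\bibitem[L]{L} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[M]{M} A. Mazel-Gee, \emph{Hammocks and fractions in relative $\infty$-categories}, arXiv:1510.03961.

\bibitem[R]{R} C. Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001).

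\bibitem[Ri]{Ri} E. Riehl, \emph{On the structure of simplicial categories associated to quasi-categories}, Math. Proc. Cambridge Philos. Soc. 150 (2011).

\bibitem[Sh]{Sh} M. Shulman, \emph{Reedy categories and their generalizations}, arXiv:1507.01065.

\bibitem[Sp]{Sp} E. Spanier, \emph{Quasi-topologies}, Duke Math. J. 30 (1963).

\bibitem[Sz]{Sz} K. Szumi\l o, \emph{Homotopy theory of cocomplete quasicategories}, Algebr. Geom. Topol. 17 (2017).

\bibitem[T]{T} S. Thomas, \emph{On the 3-arrow calculus for homotopy categories}, Homology Homotopy Appl. 13 (2011).

\bibitem[V]{V} J. Vin\'arek, \emph{A new proof of the Freyd's theorem}, J. Pure Appl. Algebra 8 (1976).

\end{thebibliography}

\end{document}
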